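\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,noline]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\title{Single-Sample Prophet Inequalities for Matching\\ via Fractional Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online maximum-weight matching under edge arrivals, when the edge weights are independent and the algorithm knows only one sample from each distribution. The arrival order is chosen by an adversary who sees all samples, all weights and all coins of the algorithm. For general graphs we give a $9$-competitive algorithm, improving on the ratio $16$ of D\"utting et al.\ and the ratio $11.66$ of Kaplan, Naori and Raz. For hypergraphs with edges of size at most $d$, the same method gives the ratio $8d\ln(d+1)$. This is optimal up to a factor $O(\log^2 d)$, even among algorithms that know the distributions. Both algorithms fix one price per edge before the first arrival, and are therefore truthful.
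\end{abstract}

\section{Introduction}
In online matching with edge arrivals, the edges of a graph are presented one at a time, each with its weight. An edge must be taken or discarded on the spot, and no two taken edges may share a vertex. The aim is to collect as much weight as possible. One may think of the vertices as items and of each edge as a buyer who needs a specific pair of them. If buyers need up to $d$ items, the graph becomes a hypergraph.

\paragraph{Prophet Inequalities.}
In the prophet model \cite{KS77,SC84} the weights are independent random variables, and the algorithm is compared with the expected offline optimum. What can be proved depends on who chooses the order. For known distributions and an order fixed in advance, matching admits ratios slightly below $3$ \cite{EFGT20,MMG23}. An \emph{almighty} adversary instead chooses the order after seeing every random outcome. Against this adversary, Feldman, Svensson and Zenklusen \cite{FSZ16} obtain the ratio $2e\approx5.44$, again for known distributions.

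\paragraph{The Single-Sample Paradigm.}
Azar, Kleinberg and Weinberg \cite{AKW14} proposed replacing each distribution by one sample from it. When only one element may be selected, nothing is lost by doing so \cite{RWW20}. For edge arrivals in general graphs, D\"utting, Fusco, Lazos, Leonardi and Reiffenh\"auser \cite{DFLLR21} proved the ratio $16$, even when the adversary knows all realized weights. Kaplan, Naori and Raz \cite{KNR22} lowered this to about $11.66$. Both algorithms take their prices from a greedy matching on sampled edges.

\subsection{Results and Techniques}
Our main result is a $9$-competitive single-sample algorithm for edge arrivals in general graphs, against the almighty adversary (Theorem~\ref{thm:graph}).

Under greedy prices, one sampled edge closes both of its endpoints to all lighter edges. We instead scan the samples by decreasing weight and build a \emph{fractional vertex cover} of them, so that a vertex closes gradually. An online edge is admitted with a probability that depends on how far it was from being covered when the scan passed its weight. The cover bounds the optimum directly, and every increase of the cover is accompanied by a proportional expected number of admitted edges.

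The adversary may then pick any maximal matching among the admitted edges. We bound all such matchings at once by giving each admitted edge a credit, which evolves as a martingale during the scan. The only loss comes from an edge that blocks two credited edges, and we control it with a supermartingale.

Fractional covers help more when edges are larger. For edges of size at most $d$, greedy loses a factor $d$, whereas an online fractional cover loses only $O(\log d)$. This gives the ratio $8d\ln(d+1)$ (Theorem~\ref{thm:hyper}). Finally, both algorithms are posted-price mechanisms (Corollary~\ref{cor:prices}). We do not determine the optimal ratio in either setting.

\subsection{Related Work}
Greedy prices go back to Korula and P\'al \cite{KP09}, who used them in the secretary model and obtained the ratio $O(d^2)$ for hypergraphs. Concurrently with \cite{DFLLR21}, Caramanis et al.\ \cite{CFPP21} proved the ratio $32$ for graphs; the two works were merged in \cite{CDF22}.

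Closest to this paper are \cite{DFLLR21,KNR22}, and we reuse several known ideas. Exposing both draws of each edge in decreasing order, with a fair coin deciding which is the sample, comes from \cite{RWW20,DFLLR21}. Our credited edges refine the safe edges of \cite{DFLLR21} and the qualifying edges of \cite{KNR22}. Using online edges at a lower rate than sampled ones appears in \cite{KNR22}. The exponential cover update in Section~\ref{sec:hyper} is that of Buchbinder and Naor \cite{BN09}.

When the order is fixed before any value is drawn, one sample was recently shown to give the optimal ratio $2$ for matroids \cite{ABHHMS26} and for matching with vertex arrivals \cite{KN26}. Those arguments use the independence of the order from the draws. Smaller constants are to be expected in that easier model, and we claim no improvement there. Against the almighty adversary, matroids admit the ratio $2$ with known distributions \cite{ABHM26} and a large constant ratio with one sample \cite{OAI26}.

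The following lower bounds hold even for known distributions and a fixed order. For graphs the ratio is at least $2.38$ \cite{SV24}. For edges of size at most $d$ it is at least $d/(4\ln(1+(e-1)d))$ \cite{FPT26}.

\section{Preliminaries}
Let $G=(V,E)$ be a finite loopless graph. Each edge $e$ has an unknown distribution $D_e$ on the nonnegative reals. Its sample $s_e$ and its online weight $r_e$ are drawn from $D_e$, and all draws are independent. We write $S=(s_e)_e$ and $R=(r_e)_e$. Ties between draws are broken by independent uniform tags, so the $2|E|$ draws are strictly ordered.

\paragraph{Edge arrivals.}
The algorithm receives $G$ and $S$ in advance. When $e$ arrives, it learns $r_e$ and decides irrevocably whether to add $e$ to its matching $M$. In Section~\ref{sec:hyper} the edges are nonempty sets of at most $d$ vertices, and a matching is a family of disjoint edges.

\paragraph{Competitive analysis.}
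Let $w(M)=\sum_{e\in M}r_e$, and let $\OPT=\OPT(R)$ be the maximum weight of a matching. An algorithm is \emph{$c$-competitive against the almighty adversary} if $c\cdot\E{w(M)}\ge\E{\OPT}$ whenever the arrival order is a function of $S$, $R$ and all coins of the algorithm.

\section{Edge Arrival in General Graphs}\label{sec:graph}
Every vertex $v$ has a \emph{level} $y_v\in\{0,\frac12,1\}$, which starts at $0$ and never decreases. An edge is \emph{closed} if the levels of its endpoints sum to at least $1$, and \emph{open} otherwise. Set
\[
a=\frac38,\qquad b=\frac3{20},\qquad \theta=\frac ba=\frac25 .
\]
A closed edge has \emph{rate} $0$. Open edges come in two types, each with a rate and an \emph{update}.
\begin{itemize}
\item \emph{Type I: levels $0$ and $0$.} The rate is $a$. The update raises both levels to $\frac12$.
\item \emph{Type II: levels $\frac12$ and $0$.} The rate is $b$. The update raises the first level to $1$. With probability $\theta$, using a fresh coin, it also raises the second level to $\frac12$.
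\end{itemize}
Updating an edge always closes it. Algorithm~\ref{alg:on} performs these updates on the sample, and uses the rates to decide which online edges enter the set $E'$ of \emph{admitted} edges.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Prophet Matching from a Cover}\label{alg:on}
Set $E'=M=\emptyset$ and $y_v=0$ for all $v\in V$\;
\For{each $e\in E$, in decreasing order of $s_e$}{
  \lIf{$e$ is open}{update $e$}
}
Let $\lambda_e(x)$ be the rate of $e$ when exactly the samples larger than $x$ had been scanned\;
Draw $\xi_e,\xi'_e$ independently and uniformly from $[0,1]$ for all $e\in E$\;
\For{each arriving edge $e$}{
  \If{$r_e>s_e$, and $\xi_e<\lambda_e(r_e)$ or $\xi'_e<\lambda_e(s_e)/(1+\lambda_e(s_e))$}{
    Add $e$ to $E'$\;
    \lIf{no vertex of $e$ is matched in $M$}{add $e$ to $M$}
  }
}
\Return $M$
\end{algorithm}

The set $E'$ does not depend on the arrival order, and $M$ is always a maximal matching in $E'$. This is all we use about the adversary. The test with $\xi'_e$ gives a second chance to an edge that beats its own sample, if that sample still triggers an update. It keeps admissions and updates in a fixed proportion, as the next process shows.

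\paragraph{Equivalent offline algorithm.}
Algorithm~\ref{alg:off} scans both draws of every edge and builds a multigraph $H$. Its basic step is a \emph{trial} on an open edge $e$ at a value $x$. If $\lambda$ is the current rate of $e$, the trial has two possible outcomes.
\begin{itemize}
\item With probability $\lambda/(1+\lambda)$ it is a \emph{hit}. A new \emph{copy} $g$ of $e$, with value $x_g=x$, is added to $H$. The levels do not change.
\item With probability $1/(1+\lambda)$ the edge $e$ is updated.
\end{itemize}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Offline Trials}\label{alg:off}
Set $H=\emptyset$ and $y_v=0$ for all $v\in V$\;
For each $e\in E$, draw two values from $D_e$ and call them $\alpha_e>\beta_e$\;
\For{each of the $2|E|$ values $x$, in decreasing order}{
  \If{$x=\alpha_e$ and $e$ is open with rate $\lambda$}{
    With probability $(1+\lambda)/2$, run one trial on $e$ at $x$
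  }
  \If{$x=\beta_e$}{
    Run trials on $e$ at $x$ as long as $e$ is open
  }
}
\Return $H$
\end{algorithm}

From now on we condition on the pairs $\{s_e,r_e\}=\{\alpha_e,\beta_e\}$. Independent fair coins then decide which value of each pair is the sample. We prove our guarantees under this conditioning, that is, in the two-faced model of \cite{KNR22}. Averaging over the pairs gives the theorems as stated.

\begin{claim}\label{cl:couple}
The two algorithms can be coupled so that the following hold.
\begin{enumerate}
\item When Algorithm~\ref{alg:off} reaches a value $x$, its levels are those of Algorithm~\ref{alg:on} after scanning the samples larger than $x$.
\item An edge $e$ is in $E'$ if and only if it has a copy in $H$, and every copy $g$ of $e$ has $x_g\le r_e$.
\end{enumerate}
\end{claim}
\begin{proof}
We reveal the randomness of Algorithm~\ref{alg:on} while going down the values, and maintain the first property by induction. The fair coin of $e$, the numbers $\xi_e,\xi'_e$ and the coin for updating $e$ are all untouched when $\alpha_e$ is reached.

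If $e$ is closed at that point, it stays closed and $\lambda_e(r_e)=\lambda_e(s_e)=0$. Neither algorithm updates, admits or copies it.

Suppose that $e$ is open, with rate $\lambda=\lambda_e(\alpha_e)$. The three events
\[
\{s_e=\alpha_e\},\qquad \{r_e=\alpha_e,\ \xi_e<\lambda\},\qquad \{r_e=\alpha_e,\ \xi_e\ge\lambda\}
\]
have probabilities $1/2$, $\lambda/2$ and $(1-\lambda)/2$. These are the probabilities of an update, a hit and no trial in Algorithm~\ref{alg:off}, and we identify the events accordingly. In the first case both algorithms update $e$, which closes it, and $e$ is neither admitted nor copied.

In the other two cases $s_e=\beta_e<r_e$. Let $\lambda'=\lambda_e(\beta_e)$. If $\lambda'=0$, the test with $\xi'_e$ fails and nothing happens at $\beta_e$. Otherwise we identify the event $\xi'_e<\lambda'/(1+\lambda')$ with the event that the first trial at $\beta_e$ is a hit. Any further trials use additional randomness. The trials end with exactly one update of $e$, which we couple with the update made by Algorithm~\ref{alg:on}. Thus $e$ gets a copy exactly when one of its two tests succeeds, and its copies have value at most $\alpha_e=r_e$.
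\end{proof}

Number the trials $t=1,\dots,T$, and note that $\E T\le3|E|$. Let $x_t$ and $\lambda_t$ be the value and rate of trial $t$. Both are determined before its outcome is drawn. Let $\Delta_t$ be the increase of $\sum_v y_v$ in trial $t$.

\begin{claim}\label{cl:cover}
$\E{\OPT}\le\E{\sum_t x_t\Delta_t}$.
\end{claim}
\begin{proof}
Let $M^*$ be a maximum-weight matching for $S$, and fix $\tau\ge0$. Once all values above $\tau$ have been processed, every edge with $s_e>\tau$ is closed. The edges of $M^*$ are disjoint, so at that moment
\[
|\{e\in M^*:s_e>\tau\}|\le\sum_v y_v=\sum_{t:\,x_t>\tau}\Delta_t .
\]
Integrating over $\tau$ gives $\OPT(S)\le\sum_t x_t\Delta_t$. Finally, $S$ and $R$ have the same distribution.
\end{proof}

\paragraph{Credits.}
All processes below are indexed by the trials and stay constant after trial $T$. They are bounded, so optional stopping applies to them. Set
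\[
q_0=\frac1{(1+a)(1+b)}=\frac{160}{253},\qquad q_1=\frac1{1+b}=\frac{20}{23},\qquad m=q_0q_1=\frac{3200}{5819}.
\]
Let $q(v)$ equal $q_0$, $q_1$ or $1$ when $y_v$ equals $0$, $\frac12$ or $1$, respectively. Updating an edge of rate $\lambda$ multiplies $q(v)$, for each endpoint $v$, by a factor $\rho_v\ge1$ with
\begin{equation}\label{eq:factor}
\E{\rho_v\mid\text{update}}=1+\lambda .
\end{equation}
Indeed, for type I both factors are $1+a$. For type II one factor is $1+b$, and the other has mean $1+\theta a=1+b$.

When a copy $g$ with endpoints $u,v$ is created, it receives the \emph{credit} $c_g=q(u)q(v)$. This is $q_0^2$ for type I and $m$ for type II, so it is at most $m$. A later trial changes $c_g$ only if its edge shares a vertex with $g$. In that case a hit sets $c_g$ to $0$, and an update multiplies $c_g$ by $\rho_z$, where $z$ is the shared vertex. If both vertices are shared, we let $z$ be the first of them in a fixed ordering of $V$.

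By \eqref{eq:factor}, $c_g$ is a martingale. It never exceeds the current value of $q(u)q(v)$, so it stays in $[0,1]$. Let $C_g$ be its final value, and call $g$ \emph{safe} if $C_g>0$. A safe copy meets no later copy. In particular, safe copies are pairwise disjoint.

For a copy $f$ with endpoints $u,v$, let $\mathcal G_{f,u}$ be the set of later copies that contain $u$ but not $v$. Define $\mathcal G_{f,v}$ symmetrically. The \emph{penalty} of $f$ is
\[
P_f=\min\Big\{\sum_{g\in\mathcal G_{f,u}}C_g,\ \sum_{g\in\mathcal G_{f,v}}C_g\Big\}.
\]

\begin{claim}\label{cl:maximal}
Every maximal matching $M$ in $E'$ satisfies $w(M)\ge\sum_{g\in H}x_g(C_g-P_g)$.
\end{claim}
\begin{proof}
Take $e=\{u,v\}\in M$ and fix one copy $f$ of $e$. A safe copy $g$ that meets $e$ is not earlier than $f$, so $x_g\le x_f\le r_e$. There are at most two such copies. If there is only one, then $x_gC_g\le r_e$. If there are two, they are disjoint, so we can name them $g\in\mathcal G_{f,u}$ and $g'\in\mathcal G_{f,v}$. Then
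\[
x_gC_g+x_{g'}C_{g'}\le x_f\big(1+\min\{C_g,C_{g'}\}\big)\le r_e+x_fP_f .
\]
By maximality, every safe copy meets some edge of $M$. Summing over $e\in M$ proves the claim, since penalties are nonnegative.
\end{proof}

\begin{claim}\label{cl:penalty}
Condition on the run up to and including the creation of a copy $f$. The expectation of $P_f$ is at most $\pi_\I$ or $\pi_\II$, according to the type of the edge at that time, where
\[
\pi_\II=bm(1-q_0),\qquad \pi_\I=\frac{a(a+b)m+\pi_\II}{1+a}.
\]
\end{claim}
\begin{proof}
Let $u,v$ be the endpoints of $f$. Let $\sigma(u)$ equal $(a+b)m$, $bm$ or $0$ when $y_u$ equals $0$, $\frac12$ or $1$, respectively. Since $\theta a=b$, updating an edge of rate $\lambda$ at $u$ lowers $\sigma(u)$ by $\lambda m$ in expectation. From the creation of $f$ on, define
\[
X_u=\sigma(u)+\sum_{g\in\mathcal G_{f,u}}c_g,\qquad
L_v=\begin{cases}1&\text{if a copy later than $f$ contains $v$,}\\ 1-q(v)&\text{otherwise,}\end{cases}
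\]
where only the copies created so far count. By \eqref{eq:factor}, $L_v$ is a martingale. At the end of the run $P_f\le X_uL_v$, because $P_f\le X_u$ and $P_f>0$ implies $L_v=1$.

We show that $X_uL_v$ is a supermartingale. Consider a trial on an edge $e$ of rate $\lambda$.

Suppose first that $v\notin e$. Then $L_v$ does not change, and the existing credits keep their expectation. If $u\notin e$, nothing else changes in $X_u$. If $u\in e$, a hit adds a credit of at most $m$, while an update lowers $\sigma(u)$ by $\lambda m$ in expectation. The odds of these outcomes are $\lambda:1$, so $X_u$ does not increase in expectation.

Suppose now that $e=\{v,z\}$, where possibly $z=u$. A copy of $e$ does not belong to $\mathcal G_{f,u}$. The copies in $\mathcal G_{f,u}$ that meet $e$ do so only in $z$; let $\omega$ be their total credit. Use primes for values after the trial. The term $\sigma(u)$ cannot increase, and $L'_v\le L_v$ after an update. Hence
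\[
X'_uL'_v\le(X_u-\omega)L'_v+\mathbf 1_{\{\text{update}\}}\,\rho_z\,\omega L_v .
\]
By \eqref{eq:factor}, the right side has expectation $(X_u-\omega)L_v+\omega L_v=X_uL_v$.

So at any stopping time, the conditional expectation of $P_f$ is at most $X_uL_v$. By symmetry it is also at most $X_vL_u$.

If $f$ has type II, let $u$ be its endpoint of level $\frac12$. At the creation of $f$ we have $X_uL_v=\pi_\II$, as required.

If $f$ has type I, let $t^*$ be the first later trial that is a hit at $u$ or $v$, or that raises the level of $u$ or $v$. If there is no such trial, then $P_f=0$. Until $t^*$ both vertices have level $0$. For a trial at one of them, the odds of a hit against a raise of that vertex are $a:1$ for type I and $b:\theta=a:1$ for type II. Therefore $t^*$ is a hit with probability at most $a/(1+a)$, and an update with probability at most $1/(1+a)$. After a hit, say at $v$, we have $X_uL_v=(a+b)m$. After an update that raises, say, $u$, we have $X_uL_v\le bm(1-q_0)=\pi_\II$. Together these give the bound $\pi_\I$.
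\end{proof}

It remains to compare the lower bound on $w(M)$ with the upper bound on $\OPT$, one trial at a time.

\begin{theorem}\label{thm:graph}
For edge arrivals in a general graph, Algorithm~\ref{alg:on} is $9$-competitive against the almighty adversary:
\[
9\cdot\E{w(M)}\ge\E{\OPT}.
\]
\end{theorem}
\begin{proof}
If trial $t$ is on an edge of type I, set $\gamma_t=q_0^2-\pi_\I$ and $\kappa_t=1$. If it is on an edge of type II, set $\gamma_t=m-\pi_\II$ and $\kappa_t=(1+\theta)/2=0.7$.

An update in trial $t$ raises $\sum_vy_v$ by $\kappa_t$ in expectation. A hit creates a copy $g$ for which $C_g-P_g$ has conditional expectation at least $\gamma_t$, by the martingale property of $c_g$ and Claim~\ref{cl:penalty}. Claims~\ref{cl:cover} and~\ref{cl:maximal} now give
\begin{equation}\label{eq:compare}
\E{\OPT}\le\E{\sum_t\frac{x_t}{1+\lambda_t}\,\kappa_t},\qquad
\E{w(M)}\ge\E{\sum_t\frac{x_t}{1+\lambda_t}\,\lambda_t\gamma_t}.
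\end{equation}
The second inequality holds however the order is chosen, because Claim~\ref{cl:maximal} covers all maximal matchings simultaneously.

So it suffices to check that $9\lambda_t\gamma_t\ge\kappa_t$. We have $q_0^2>0.399$, $1-q_0<0.3676$ and $0.5499<m<0.55$. Hence $\pi_\II<0.0304$ and $\pi_\I<0.101$. For the two types we obtain
\[
9\cdot\tfrac38\cdot(0.399-0.101)>1.005>1,\qquad
9\cdot\tfrac3{20}\cdot(0.5499-0.0304)>0.701>0.7 .\qedhere
\]
\end{proof}

\section{Edge Arrival in Hypergraphs}\label{sec:hyper}
Now let every edge have at most $d$ vertices, where $d\ge2$. We keep Algorithm~\ref{alg:on} and change only the levels, rates and updates.

Set $\Lambda=1/(2d)$. Each vertex has a \emph{load} $\ell_v$, initially $0$, and its level is
\[
y_v=\frac{(d+1)^{\ell_v/\Lambda}-1}{d}.
\]
An edge $e$ is open if $\sum_{v\in e}y_v<1$. In that case let $\delta>0$ be the amount which, added to every load in $e$, makes this sum equal to $1$. The update of $e$ performs this addition, and the rate of $e$ is $\lambda=\exp(\delta)-1$. Closed edges have rate $0$.

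No level ever exceeds $1$, so no load exceeds $\Lambda$. In particular $\delta\le\Lambda$ and $\lambda<1$.

\paragraph{Equivalent offline algorithm.}
We run Algorithm~\ref{alg:off} with the new rates and updates. The proofs of Claims~\ref{cl:couple} and~\ref{cl:cover} use only three facts: levels never decrease, an update closes its edge, and the current state determines a rate in $[0,1]$ that is positive exactly for open edges. Both claims therefore remain valid.

The following simpler bound takes the place of Claim~\ref{cl:maximal}. For a copy $g$, let $k_g$ be the number of its vertices that belong to a later copy.

\begin{claim}\label{cl:hyper}
Every maximal matching $M$ in $E'$ satisfies $w(M)\ge\sum_{g\in H}x_g(1-k_g)$.
\end{claim}
\begin{proof}
Call $g$ safe if $k_g=0$. Safe copies are pairwise disjoint, and all other copies contribute nonpositive terms to the sum.

Take $e\in M$ and fix a copy $f$ of $e$. If $f$ is safe, it is the only safe copy that meets $e$, and its term is $x_f\le r_e$. Otherwise all safe copies that meet $e$ are later than $f$. There are at most $k_f$ of them, each of value at most $x_f$. Their terms and the term of $f$ add up to at most $k_fx_f+(1-k_f)x_f\le r_e$.

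Every safe copy meets an edge of $M$, so summing over $e\in M$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:hyper}
For edge arrivals in a hypergraph with edges of size at most $d$, Algorithm~\ref{alg:on} with the above rates and updates satisfies, against the almighty adversary,
\[
8d\ln(d+1)\cdot\E{w(M)}\ge\E{\OPT}.
\]
\end{theorem}
\begin{proof}
Let $q(v)=\exp(\ell_v-\Lambda)\le1$. Updating an edge of rate $\lambda$ multiplies $q(v)$ by $1+\lambda$ at each of its vertices. Fix a copy $g$ and a vertex $v\in g$. The process that equals $1-q(v)$ until the next hit at $v$, and $1$ afterwards, is then a nonnegative martingale. Given the run up to the creation of $g$, a later copy thus contains $v$ with probability at most $1-q(v)\le\Lambda$. So the conditional expectation of $1-k_g$ is at least $1-d\Lambda=\frac12$.

Next, updating $e$ multiplies $\sum_{v\in e}(y_v+1/d)$ by $(d+1)^{\delta/\Lambda}$, and the result is $1+|e|/d\le2$. The sum of the levels therefore grows by at most
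\[
2\big(1-(d+1)^{-\delta/\Lambda}\big)\le\frac{2\delta\ln(d+1)}{\Lambda}\le4d\ln(d+1)\cdot\lambda .
\]
By Claims~\ref{cl:cover} and~\ref{cl:hyper}, both inequalities in \eqref{eq:compare} hold with $\kappa_t=4d\ln(d+1)\lambda_t$ and $\gamma_t=\frac12$. The theorem follows.
\end{proof}

\section{Truthful Matching}
Suppose that each edge $e$ is a buyer who wants the publicly known bundle $e$ and has private value $r_e$ for it. Although Algorithm~\ref{alg:on} is stated with admission probabilities, its coins can be turned into prices.

\begin{corollary}\label{cor:prices}
The guarantees of Theorems~\ref{thm:graph} and~\ref{thm:hyper} are achieved by truthful mechanisms that fix one price per edge before the first arrival.
\end{corollary}
\begin{proof}
In both settings the rate of an edge never increases during the scan. Hence $\lambda_e(x)$ is nondecreasing in $x$, and it is constant between consecutive samples. Once the samples and coins are fixed, $e$ is therefore admitted exactly when $r_e>p_e$, where $p_e$ is a sample value or $\infty$ and does not depend on $R$. Offer buyer $e$ her bundle at price $p_e$ if it is still available. The price is independent of her report, and she is indifferent in case of a tie. The mechanism is thus truthful for every outcome of the coins, and it produces the same matching as Algorithm~\ref{alg:on}.
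\end{proof}

\section{Conclusion}
Replacing the greedy matching on the sample by a fractional cover lowers the single-sample ratio for graphs to $9$ against the almighty adversary, and gives a nearly linear ratio for hypergraphs. The optimal constant for graphs remains open and lies between $2.38$ and $9$. For hypergraphs, we do not know whether one sample suffices for the ratio $O(d)$ against this adversary. Our algorithms only compare weights, and using their numerical values is a natural next step on both questions.

\end{document}
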